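\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Var}{Var}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\newtheorem{bigthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Uniform heat kernel estimates]
{Fourier-Bessel heat kernel estimates with constants independent of the type parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the size of the Fourier-Bessel heat kernel up to absolute multiplicative constants, for all times, all points of the interval and all values $\nu>-1$ of the type parameter. We also prove short and long time asymptotics with relative errors controlled uniformly in $\nu$ and in the space variables. The proofs combine barriers for the Bessel bridge with a decomposition of its paths at the maximum.
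\end{abstract}

\maketitle

\section{Introduction}

For $\nu>-1$, write $\lambda_1<\lambda_2<\ldots$ for the positive zeros of the Bessel function $J_\nu$. The operator $L^\nu=-\frac{d^2}{dx^2}-\frac{2\nu+1}{x}\frac{d}{dx}$ on $(0,1)$, with the Dirichlet condition at $1$, has the heat kernel
$$
G_t^\nu(x,y)=\sum_{n=1}^\infty e^{-t\lambda_n^2}\phi_n(x)\phi_n(y),
\qquad \phi_n(x)=\frac{\sqrt2\,x^{-\nu}J_\nu(\lambda_nx)}{|J_{\nu+1}(\lambda_n)|},
$$
with respect to the measure $x^{2\nu+1}dx$. We compare it with the heat kernel of $L^\nu$ on the half-line and with the first term of the series,
$$
W_t^\nu(x,y)=\frac{(xy)^{-\nu}}{2t}\exp\Big(-\frac{x^2+y^2}{4t}\Big)I_\nu\Big(\frac{xy}{2t}\Big),
\qquad
\Phi_t^\nu(x,y)=e^{-t\lambda_1^2}\phi_1(x)\phi_1(y).
$$
Put $N=\nu+2$, $h=N^{-1/3}$, and
$$
\theta_x=\sqrt{1-x^2},\qquad \tau_x=\frac{\theta_x}{2N},\qquad
\tau=\tau_x+\tau_y,\qquad \sigma=\frac{h^4}{\sqrt{1+\theta_{x\vee y}/h}}.
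$$
Throughout, the constants implicit in $\lesssim$, $\simeq$ and $\mathcal O$ are \emph{absolute}, unless a dependence is indicated. In particular, they never depend on $\nu$. We prove the following.

\begin{bigthm}\label{thm:main}
Let $\nu>-1$ and $x,y\in[0,1]$. If $0<t\le\tau+\sigma$, then
\begin{equation}\label{short}
G_t^\nu(x,y)\simeq
\bigg[1\wedge\bigg(\frac{(1-x)(1-y)}{t}\cdot\frac{|\tau-t|+h^4}{\tau+h^4}\bigg)\bigg]W_t^\nu(x,y).
\end{equation}
If $t\ge\tau+\sigma$, then
\begin{align}
G_t^\nu(x,y)&\simeq\Big(1+\frac{h^4}{t-\tau}\Big)\Phi_t^\nu(x,y), &&\nu\ge-1/2,\label{long}\\
G_t^\nu(x,y)&\simeq(1-x)(1-y)\Big[(\nu+1)e^{-t\lambda_1^2}+x^2y^2e^{-t\lambda_2^2}\Big], &&\nu<-1/2.\label{long2}
\end{align}
\end{bigthm}

No Bessel functions need remain in these bounds. We show below that
\begin{equation}\label{phi}
\phi_1(x)\simeq\frac{1\wedge(\theta_x/h)^2}{\sqrt{h(\theta_x+h)}}\,
\frac{e^{\lambda_1\theta_x}}{(1+\theta_x)^\nu},\qquad \nu\ge-1/2.
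\end{equation}
The uniform asymptotics of $I_\nu$, see \cite[10.41.3]{DLMF}, give
\begin{equation}\label{W}
W_t^\nu(x,y)\simeq\frac{(2\nu t+R)^{-\nu}}{\sqrt{tR}}\exp\Big(\frac{2R-x^2-y^2}{4t}\Big),
\qquad R=\sqrt{x^2y^2+4\nu^2t^2},\quad \nu\ge1.
\end{equation}
For $-1<\nu\le1$, the behavior of $I_\nu$ at zero and at infinity gives
$$
W_t^\nu(x,y)\simeq\Big[1\wedge\Big(\nu+1+\frac{x^2y^2}{t^2}\Big)\Big](t+xy)^{-\nu-1/2}\frac1{\sqrt t}\exp\Big(-\frac{(x-y)^2}{4t}\Big).
$$

On both sides of the transition, the estimates can be sharpened to asymptotic equalities.

\begin{bigthm}\label{thm:asym}
Let $x,y\in[0,1]$. If $\nu>-1$ and $0<t\le h^4$, then
\begin{equation}\label{as1}
G_t^\nu(x,y)=\Big(1-e^{-(1-x)(1-y)/t}\Big)W_t^\nu(x,y)\Big(1+\mathcal O\big(Nt+N^2t^{3/2}\big)\Big).
\end{equation}
If $\nu\ge-1/2$ and $t\ge\tau+h^4$, then, with an absolute constant $c>0$,
\begin{equation}\label{as2}
G_t^\nu(x,y)=\Phi_t^\nu(x,y)\Big(1+\mathcal O\big(e^{-c(t-\tau)/h^4}\big)\Big).
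\end{equation}
\end{bigthm}

Nowak and Roncal estimated $G_t^\nu$ first for half-integer $\nu$ \cite{NR1}, and then for each $\nu>-1$ by comparison with the Jacobi heat kernel \cite{NR2}. Their upper and lower bounds have different constants in the Gaussian factor. Ma{\l}ecki, Serafin and \.Z\'orawik \cite{MSZ} closed this gap by showing that
\begin{equation}\label{msz}
G_t^\nu(x,y)\simeq_\nu\frac{(1+t)^{\nu+2}}{(t+xy)^{\nu+1/2}}\Big(1\wedge\frac{(1-x)(1-y)}t\Big)\frac1{\sqrt t}\exp\Big(-\frac{(x-y)^2}{4t}-t\lambda_1^2\Big).
\end{equation}
For fixed $\nu$, Theorem \ref{thm:main} reduces to \eqref{msz}. However, no choice of constants makes \eqref{msz} uniform in $\nu$. Taking $x=y=0$ and letting $t\to0$ and $t\to\infty$, one sees from \eqref{phi} that the ratio of its upper and lower constants grows at least like $\Gamma(\nu+1)$.

Recently Nowak, Plewa and Szarek \cite{NPS} traced the constants in the sharp Jacobi heat kernel bounds, and noted that this yields explicit constants in the Fourier-Bessel case too. Their upper and lower Jacobi constants differ by a factor exponential in the parameters. We do not compute our constants, but we know of no earlier two-sided bound for $G_t^\nu$ in which they are independent of $\nu$. Relatives of \eqref{as1}, with constants depending on the index or the dimension, are due to Serafin, for Bessel exit times \cite{Se1} and for the heat kernel of a ball \cite{Se2}.

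For $\nu=d/2-1$, Theorem \ref{thm:main} is a dimension-free description of the radial part of Brownian motion killed on leaving the unit ball of $\mathbb R^d$. This picture also explains the form of the result. When $\nu$ is large, a Bessel bridge from $x$ to $y$ follows a concave arc, which becomes tangent to the level $1$ when the duration reaches about $\tau$. A longer bridge that stays below $1$ has to creep along this level. It does so on the space and time scales $h^2$ and $h^4$, as in the problem of a Brownian bridge avoiding a curved barrier studied by Ferrari and Spohn \cite{FS}.

Two classical ideas enter the proof of \eqref{long}. One is the decomposition of a diffusion path at its maximum, see Cs\'aki, F\"oldes and Salminen \cite{CFS} and Pitman and Yor \cite{PY}. The other is the representation of hitting times by mixtures of exponential laws, see Kent \cite{Ke}. We shift the spectrum by $\lambda_1^2$ and pair the zeros of $J_\nu$ in such a way that the integrand in the decomposition is governed by a single random variable. Its mean is $\tau+\mathcal O(\sigma)$ and its variance is $\mathcal O(h^8)$.

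\section{Bessel functions and the Bessel bridge}\label{sec:prel}

We drop the superscript $\nu$ and denote the expression in square brackets in \eqref{short} by $\Theta=\Theta(t,x,y)$. By continuity it is enough to prove the theorems for $x,y\in(0,1)$. Let $a_n=\lambda_n^2-\lambda_1^2$. From the product formula \cite[Chapter XV]{Wat}
\begin{equation}\label{prod}
\mathcal J_\nu(z):=z^{-\nu}J_\nu(z)=\frac{1}{2^\nu\Gamma(\nu+1)}\prod_{n\ge1}\Big(1-\frac{z^2}{\lambda_n^2}\Big)
\end{equation}
we get
$$
g(z):=\frac{zJ_\nu'(z)}{J_\nu(z)}=\nu-\sum_{n\ge1}\frac{2z^2}{\lambda_n^2-z^2},\qquad
\gamma(z):=\frac{zI_\nu'(z)}{I_\nu(z)}=\nu+\sum_{n\ge1}\frac{2z^2}{\lambda_n^2+z^2}.
$$
Bessel's equation gives $zg'=\nu^2-z^2-g^2$ and $z\gamma'=\nu^2+z^2-\gamma^2$. Facts like the following are well known, cf.\ \cite{AC,Am}; we include the short proofs.

\begin{lem}\label{lem:bessel}
Let $\nu>-1$ and $z>0$.
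\begin{itemize}
\item[(a)] $0\le\sqrt{\nu^2+z^2}-\gamma(z)\le2$ and $|\gamma(z)-z+1/2|\lesssim N\wedge(N^2/z)$.
\item[(b)] If $z<\nu$, then $0\le g(z)-\sqrt{\nu^2-z^2}\le z^2/(2(\nu^2-z^2))$.
\item[(c)] The sequence $\lambda_{n+1}/\lambda_n$ decreases, and
$$
\sum_{n\ge2}\frac1{a_n}=\frac{\nu+1}{2\lambda_1^2},\qquad
\sum_{n\ge2}\frac1{a_n^2}=\frac{\lambda_1^2-(\nu+1)(\nu+5)}{12\lambda_1^4}.
$$
\end{itemize}
\end{lem}

\begin{proof}
Since $\gamma$ increases, $\gamma^2\le\nu^2+z^2$. Using this for the order $\nu+1$ in the recurrence $\gamma_\nu=\nu+z^2/(\gamma_{\nu+1}+\nu+1)$, we obtain $\gamma\ge\sqrt{(\nu+1)^2+z^2}-1\ge\sqrt{\nu^2+z^2}-2$. Hence $d=\gamma-z+1/2$ is $\mathcal O(N)$. It satisfies $d'+2d=(\nu^2-(d-1/2)^2)/z=\mathcal O(N^2/z)$, and integration from $z=1$ completes (a).

Let $\omega=\sqrt{\nu^2-z^2}$. Since $g$ decreases on $[0,\nu]$ and $g(0)=\nu$, we have $g\ge\omega$ there. Thus $z(g-\omega)'\le z^2/\omega-2\omega(g-\omega)$. So $g-\omega$ decreases wherever it exceeds the increasing function $z^2/(2\omega^2)$. Both vanish at $0$, and (b) follows.

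The function $J_\nu(e^s)$ solves $u''+(e^{2s}-\nu^2)u=0$. By Sturm's comparison theorem, the gaps between its zeros decrease. Next, $f(w)=\mathcal J_\nu(\sqrt w)$ solves $4wf''+4(\nu+1)f'+f=0$, so at $w=\lambda_1^2$
$$
\frac{f''}{f'}=-\frac{\nu+1}{\lambda_1^2},\qquad
\frac{f'''}{f'}=\frac{(\nu+1)(\nu+2)}{\lambda_1^4}-\frac1{4\lambda_1^2}.
$$
The two sums are found by comparing the coefficients of $s^2$ and $s^3$ in the identity $f(\lambda_1^2+s)=f'(\lambda_1^2)\,s\prod_{n\ge2}(1-s/a_n)$.
\end{proof}

We need three standard facts about $J_\nu$ as $\nu\to\infty$, see \cite[10.19(iii), 10.20.4, 10.21(viii)]{DLMF}. First,
\begin{equation}\label{airy}
\nu^{1/3}J_\nu(\nu+u\nu^{1/3})\longrightarrow2^{1/3}\Ai(-2^{1/3}u)
\end{equation}
locally uniformly in $u\in\mathbb R$, together with the first derivative. Second, $(\lambda_k-\nu)\nu^{-1/3}$ tends to the $k$th zero of the limit function, $k=1,2$. Third, for $u\in(0,1)$ with $\theta_u\ge h$,
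\begin{equation}\label{debye}
J_\nu(\nu u)\simeq(\nu\theta_u)^{-1/2}e^{-\nu\eta(u)},\qquad
\eta(u)=\log\frac{1+\theta_u}{u}-\theta_u=\int_u^1\theta_v\,\frac{dv}v.
\end{equation}
The first two facts and Lemma \ref{lem:bessel}(c) show that for large $\nu$
\begin{equation}\label{scales}
\lambda_1-\nu\simeq h^{-1},\qquad \lambda_1^2-\nu^2\simeq a_2\simeq h^{-4},\qquad
J_{\nu+1}(\lambda_1)\simeq h^2,\qquad \sum_{n\ge2}a_n^{-2}\lesssim h^8.
\end{equation}
Hence there is an absolute constant $K\ge2$ such that, for large $\nu$,
\begin{equation}\label{K}
\lambda_1^2K^2h^2\ge2\max(\lambda_1^2-\nu^2,\,a_2).
\end{equation}
From now on $\nu_0$ is a large absolute constant such that \eqref{debye}--\eqref{K} hold and $Kh\le1/2$ for $\nu\ge\nu_0$.

\begin{lem}\label{lem:match}
Let $\nu\ge\nu_0$. Then \eqref{phi} holds. Moreover, if $A\ge1$, $|t-\tau|\le A\sigma$ and $t\ge h^4/A$, then
$$
\Theta(t,x,y)\,W_t(x,y)\simeq_A\frac{h^4}{\sigma}\,\Phi_t(x,y).
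$$
\end{lem}

\begin{proof}
Write $\theta=\theta_x$ and observe that
\begin{equation}\label{iden}
e^{\lambda_1\theta}(1+\theta)^{-\nu}=x^{-\nu}e^{(\lambda_1-\nu)\theta-\nu\eta(x)}.
\end{equation}
If $\theta\le Kh$, the exponent on the right is bounded. Also $J_\nu(\lambda_1x)\simeq\theta^2/h$ by \eqref{airy}, because the first zero of the limit function is simple. This gives \eqref{phi}. If $\theta\ge Kh$, put $u=\lambda_1x/\nu$. By \eqref{K}, $\theta^2/2\le\theta_u^2\le\theta^2$. Further, $\theta_v=\theta+\mathcal O(h^2/\theta)$ for $x\le v\le u$, and $\nu\log(u/x)=\lambda_1-\nu+\mathcal O(h)$. Therefore $\nu\eta(x)-\nu\eta(u)=(\lambda_1-\nu)\theta+\mathcal O(1)$, and \eqref{phi} follows from \eqref{debye}, \eqref{scales} and \eqref{iden}.

For the second claim let $x\le y$, and allow the constants to depend on $A$. We have $t\simeq\tau+h^4\simeq h^3(\theta_x+h)$. Consequently
$$
\Theta\simeq\big(1\wedge(\theta_x/h)^2\big)\big(1\wedge(\theta_y/h)^2\big),\qquad
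\frac1{\sqrt t}\simeq\frac{h^4}{\sigma}\,\frac{1}{h\sqrt{(\theta_x+h)(\theta_y+h)}}.
$$
Let $t_0=(\theta_x+\theta_y)/(2\nu)$, so that $|t-t_0|\lesssim\sigma$, and set
$$
R(s)=\sqrt{x^2y^2+4\nu^2s^2},\qquad
\mathcal E(s)=\frac{2R(s)-x^2-y^2}{4s}-\nu\log\big(2\nu s+R(s)\big).
$$
Then $R(t_0)=1+\theta_x\theta_y$ and $R(t)\simeq1$. In view of \eqref{phi} and \eqref{W}, it remains to show that
$$
\Delta=\mathcal E(t)+t\lambda_1^2-\lambda_1(\theta_x+\theta_y)+\nu\log\big[(1+\theta_x)(1+\theta_y)\big]
$$
is bounded. Direct computation gives
$$
\mathcal E(t_0)=\nu^2t_0-\nu\log\big[(1+\theta_x)(1+\theta_y)\big],\qquad
\mathcal E'(s)+\nu^2=\frac{(R(s)-1)^2-\theta_x^2\theta_y^2}{4s^2}.
$$
By the first identity,
$$
\Delta=\int_{t_0}^t\big(\mathcal E'(s)+\nu^2\big)\,ds+(\lambda_1^2-\nu^2)(t-t_0)+(\lambda_1-\nu)^2t_0.
$$
The last two terms are bounded, by \eqref{scales}. For $s$ between $t_0$ and $t$ we have $s\gtrsim t_0\gtrsim\theta_x/\nu$, and $R(s)-1=\theta_x\theta_y+\mathcal O(\nu^2s\sigma)$. So the integrand is $\mathcal O(\nu^4\sigma^2+\nu^3\sigma\theta_y)=\mathcal O(1/\sigma)$.
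\end{proof}

Finally, let $X$ be the diffusion with generator $-L^\nu$, reflected at $0$ if $\nu<0$, and let $T$ be its hitting time of $1$; see \cite{BS}. The transition densities of $X$ and of $X$ killed at $T$ are $W_t$ and $G_t$. Hunt's formula reads
\begin{equation}\label{hunt}
W_t(x,y)-G_t(x,y)=\E_y\big[W_{t-T}(x,1);\,T<t\big].
\end{equation}
The ratio
$$
Q(t,x,y)=G_t(x,y)/W_t(x,y)
$$
is the probability that the bridge of $X$ from $y$ to $x$, of duration $t$, stays below $1$. It is symmetric in $x,y$ and \emph{nonincreasing in $y$}. Indeed, take independent bridges from $y$ and from $y'>y$, and let the first follow the second once they meet. By the strong Markov property the first is still a bridge, and it never exceeds the second. Dividing the heat equations for $G$ and $W$, we find that
\begin{equation}\label{pde}
\partial_tQ=\partial_y^2Q+B\,\partial_yQ,\qquad
B=B(t,x,y)=\frac1y-\frac yt+\frac2y\,\gamma\Big(\frac{xy}{2t}\Big).
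\end{equation}

\section{Proof of Theorem \ref{thm:main}}

We begin with a range of times in which the behavior of $Q$ is decided near the endpoint $1$.

\begin{prop}\label{prop:short}
Let $\nu>-1$, $A\ge1$, $x\le y$ and $0<t\le\tau_x+Ah^4$. Then
$$
Q(t,x,y)\simeq_A1\wedge\big((1-y)v\big),\qquad
v=\frac{\theta_x^2}{t}\cdot\frac{|\tau_x-t|+h^4}{\tau_x+h^4}.
$$
In particular, $Q\simeq_A\Theta$ whenever $x\le y$, $\theta_y\le Ah$ and $t\le\tau+Ah^4$.
\end{prop}

The proof rests on two lemmas, in which $x$ and $y$ are not ordered.

\begin{lem}\label{lem:barrier}
Let $\alpha(t,x)=\theta_x^2/(4t)-\nu^2t-1$. Then $Q(t,x,y)\ge1-e^{-\alpha(t,x)(1-y^2)}$.
\end{lem}

\begin{proof}
We may assume that $\alpha(t,x)>0$. Then $\alpha=\alpha(s,x)>0$ for $s\le t$. Put $w=e^{-\alpha(1-y^2)}$. Lemma \ref{lem:bessel}(a) gives $2\gamma(xy/(2s))\le(1+x^2y^2+4\nu^2s^2)/(2s)$, whence
$$
\frac{\partial_sw-\partial_y^2w-B\partial_yw}{\alpha w}\ge
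-\frac{\partial_s\alpha}{\alpha}(1-y^2)-4-4\alpha y^2+\frac{2y^2-1-x^2y^2}{s}-4\nu^2s.
$$
The right-hand side is affine in $y^2$ and vanishes at $y=1$. It is nonnegative at $y=0$, since $\alpha s\le1/4$ and so
$$
-\frac{\partial_s\alpha}{\alpha}=\frac1s+\frac{1+2\nu^2s}{\alpha s}\ge\frac1s+4+8\nu^2s.
$$
Thus $u(s,y)=W_s(x,y)w(s,y)$ is a positive smooth function of $(s,y^2)$, with $(\partial_s+L^\nu)u\ge0$ and $u(s,1)=W_s(x,1)$. By It\^o's formula for $X^2$, the process $u(t-s,X_s)$, $s<t$, stopped at $T$, is a supermartingale. Now \eqref{hunt} gives $u(t,y)\ge W_t(x,y)-G_t(x,y)$.
\end{proof}

\begin{lem}\label{lem:local}
Let $M\ge1$, $0<r\le1/4$, $t_0>0$ and $r^2/M\le t_1-t_0\le Mr^2$. Suppose that $|B(s,x,y)|\le M/r$ for $(s,y)\in[t_0,t_1]\times[1-2r,1]$. Then
\begin{align*}
Q(t_1,x,y)&\gtrsim_M\Big(1\wedge\frac{1-y}r\Big)Q(t_0,x,1-r), &&0\le y\le1,\\
Q(t_1,x,y)&\lesssim_M\frac{1-y}r\sup_{t_0\le s\le t_1}Q(s,x,1-2r), &&1-2r\le y\le1.
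\end{align*}
\end{lem}

\begin{proof}
Let $U(s,\xi)=Q(t_0+r^2s,x,1-r\xi)$, $0\le\xi\le2$. Then $U(s,0)=0$, $U_\xi\ge0$ and $|U_s-U_{\xi\xi}|\le MU_\xi$. We compare $U$ with solutions of two equations with constant coefficients.

Let $V$ solve $V_s=V_{\xi\xi}-MV_\xi$ on $(0,2)$, with zero boundary values and with initial value a fixed bump function $0\le V(0,\cdot)\le1$ supported in $(1,2)$. The maximum principle gives $U\ge U(0,1)V$. By Hopf's lemma, $V\gtrsim_M\xi$ for $\xi\le1$ and $1/M\le s\le M$. This and the monotonicity of $Q$ prove the first bound.

Next let $V$ be the bounded solution of $V_s=V_{\xi\xi}+MV_\xi$ on $(0,\infty)$ with $V(s,0)=0$ and $V(0,\cdot)=1$. Then $V(s,2)\gtrsim_M1$ for $s\le M$, and $V\lesssim_M\xi$ for $s\ge1/M$. The maximum principle gives $U\lesssim_MV\sup_sU(s,2)$, which proves the second bound.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:short}]
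Here the constants may depend on $A$. For $s\le t$ we have $Ns\lesssim1$. For $y'\ge1/2$, Lemma \ref{lem:bessel}(a) shows that $B(s,x',y')=(\sqrt{x'^2y'^2+4\nu^2s^2}-y'^2)/(sy')+\mathcal O(1)$. Since $0\le N^2-\nu^2\le4N$, it follows that
\begin{equation}\label{drift}
|B(s,x',y')|\lesssim1+\frac{|\theta_{x'}^2-4N^2s^2|+1-y'}{s},\qquad
\alpha(s,x')\ge\frac{\theta_{x'}^2-4N^2s^2}{4s}-1.
\end{equation}
Note that $\theta_x^2-4N^2s^2=4N^2(\tau_x-s)(\tau_x+s)$.

\emph{Case 1: $\theta_x^2\le64\sqrt t$.} Then $t\le4t^{1/4}h^3+Ah^4$. So $t\lesssim h^4$, $\tau_x\lesssim h^4$, $v\simeq(1-x)/t$ and $N^2t+1\lesssim t^{-1/2}$. Take $r=\kappa\sqrt t$, with $\kappa=\kappa(A)$ so small that $r\le1/4$. By \eqref{drift} we can choose $t_0=\kappa't$, with $\kappa'=\kappa'(A)\le1/4$, such that $\alpha(t_0,1-r)\ge1/r$. Moreover, $|B(s,x',y')|\lesssim1/r$ for $s\in[t_0,t]$, $x'\in\{x,1-r,1-2r\}$ and $y'\ge1-2r$.

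Lemma \ref{lem:barrier} gives $Q(t_0,1-r,1-r)\gtrsim1$. We apply Lemma \ref{lem:local} on $[t/2,t]$, then the symmetry of $Q$, and then Lemma \ref{lem:local} on $[t_0,t/2]$:
$$
Q(t,x,y)\gtrsim\Big(1\wedge\frac{1-y}r\Big)Q(t/2,1-r,x)\gtrsim\Big(1\wedge\frac{1-y}r\Big)\Big(1\wedge\frac{1-x}r\Big)\simeq\frac{(1-x)(1-y)}t.
$$
In the other direction, Lemma \ref{lem:local} on $[s/2,s]$ and the bound $Q\le1$ give $Q(s,1-2r,x)\lesssim(1-x)/r$ for $s\in[t/2,t]$. A second application, on $[t/2,t]$, yields $Q(t,x,y)\lesssim(1-x)(1-y)/t$ for $y\ge1-2r$. For smaller $y$ this is trivial, as $x\le y$.

\emph{Case 2: $\theta_x^2>64\sqrt t$ and $t\le\tau_x/2$.} Put $r=t/\theta_x^2\simeq1/v$. Then $r\le64^{-2}$ and $r^2\le64^{-2}t$. By \eqref{drift}, $\alpha(t,x)\ge3/(16r)-1\gtrsim v$, so Lemma \ref{lem:barrier} gives the lower bound. Also $|B|\lesssim1/r$ on $[t-r^2,t]\times[1-2r,1]$, so Lemma \ref{lem:local} gives the upper bound.

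\emph{Case 3: $\theta_x^2>64\sqrt t$ and $t>\tau_x/2$.} Now $\theta_x>10h$, so $\tau_x>5h^4$ and $t\simeq\tau_x$. Put
$$
r=\frac1{4N^2(|\tau_x-t|+h^4)}\le\frac{h^2}4,
$$
so that $r\simeq1/v$. For $s\simeq\tau_x$ with $s\le t$, and for $y'\ge1-2r$, we get from \eqref{drift} that $|B(s,x,y')|\lesssim N^2|\tau_x-s|+h^{-2}$. The upper bound follows from Lemma \ref{lem:local} on $[t-r^2,t]$.

By \eqref{drift} again, $\alpha(s,x)\ge N^2(\tau_x-s)$ for $s\le\tau_x-2h^4$. If $t\le\tau_x-2h^4$, the lower bound thus follows from Lemma \ref{lem:barrier}. Otherwise $r\simeq h^2$, and Lemma \ref{lem:barrier} gives $Q(\tau_x-3h^4,x,1-r)\gtrsim1$. Then Lemma \ref{lem:local} on $[\tau_x-3h^4,t]$ completes the case.

The last assertion follows because $\theta_y\le Ah$ implies $\tau_y\le Ah^4/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for $\nu\le\nu_0$]
Here $h\simeq\sigma\simeq\tau+\sigma\simeq1$. Proposition \ref{prop:short} gives \eqref{short} on every bounded time interval. Let $\epsilon=\nu+1$. We claim that
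\begin{equation}\label{bdd}
G_t(x,y)\simeq(1-x)(1-y)\big[\epsilon e^{-t\lambda_1^2}+x^2y^2e^{-t\lambda_2^2}\big],\qquad t\ge\tau+\sigma.
\end{equation}
For $t\simeq1$ this follows from \eqref{short} and $W_t(x,y)\simeq\epsilon+x^2y^2$. So let $t$ be large.

Recall from \cite[Chapter XV]{Wat} that the zeros of $J_\nu$ are continuous and increasing in $\nu$, that they interlace with those of $J_{\nu+1}$, and that $\lambda_1^2\simeq\epsilon$ in the present range. As $\nu\to-1$, the zeros $\lambda_2,\lambda_3,\ldots$ tend to the positive zeros of $J_1=-J_{-1}$. By compactness,
$$
\lambda_2-\lambda_1\simeq\lambda_3-\lambda_2\simeq|\mathcal J_{\nu+1}(\lambda_1)|\simeq|\mathcal J_{\nu+1}(\lambda_2)|\simeq1,
$$
and $\lambda_n\simeq n$ for $n\ge2$. Hence \eqref{prod} gives
$$
\phi_1(x)\simeq\sqrt\epsilon\,(1-x),\qquad
\phi_2(x)=k(x)(1-x)\big(\lambda_1^2/\lambda_2^2-x^2\big),\quad k(x)\simeq1.
$$
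In particular, \eqref{phi} holds for $-1/2\le\nu\le\nu_0$.

The numbers $\lambda_n^2J_{\nu+1}(\lambda_n)^2=2\int_0^{\lambda_n}zJ_\nu(z)^2dz$ increase with $n$. So for $n\ge2$ we have $\phi_n(x)=c_n\mathcal J_\nu(\lambda_nx)$ with $c_n\lesssim n^{\nu+1}$. The functions $\mathcal J_\mu$, $\mu\ge0$, are bounded by $1$, and
$$
\mathcal J_\nu=2\epsilon\mathcal J_{\nu+1}-z^2\mathcal J_{\nu+2},\qquad \mathcal J_\nu'=-z\mathcal J_{\nu+1}.
$$
Using the first identity for $x\le1/2$ and the second for $x\ge1/2$, we get $|\phi_n(x)|\lesssim n^{\nu+3}(1-x)(\epsilon+x^2)$. Thus for $t\ge1$
\begin{equation}\label{series}
\frac{G_t(x,y)-\Phi_t(x,y)}{(1-x)(1-y)}=k(x)k(y)\big(x^2y^2+\mathcal O(\epsilon)\big)e^{-t\lambda_2^2}+\mathcal O\big((\epsilon+x^2y^2)e^{-t\lambda_3^2}\big).
\end{equation}
Both error terms are absorbed once $t$ exceeds an absolute constant. This proves \eqref{bdd}, which contains \eqref{long2} and also \eqref{long} for $\nu\le\nu_0$.
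\end{proof}

For the rest of this section $\nu\ge\nu_0$ and $x\le y$. The main step is the following.

\begin{prop}\label{prop:long}
There is an absolute constant $A_0\ge1$ such that \eqref{long} holds for $t\ge\tau+A_0\sigma$.
\end{prop}

We first treat points close to $1$.

\begin{lem}\label{lem:box}
If $\theta_x\le Kh$ and $t\ge h^4$, then $G_t(x,y)\simeq\Phi_t(x,y)$ and
$$
|G_t(x,y)-\Phi_t(x,y)|\lesssim e^{-a_2t}\,\Phi_t(x,y).
$$
\end{lem}

\begin{proof}
Here $\sigma\simeq h^4$ and $\tau\le Kh^4$. Proposition \ref{prop:short} and Lemma \ref{lem:match} give $G_t\simeq_A\Phi_t$ for $h^4\le t\le Ah^4$. For all $t\ge h^4$, the Cauchy-Schwarz inequality then yields
$$
|G_t(x,y)-\Phi_t(x,y)|\le e^{-(t-h^4)\lambda_2^2}\sqrt{G_{h^4}(x,x)G_{h^4}(y,y)}\lesssim e^{-(t-h^4)a_2}\Phi_t(x,y).
$$
Since $a_2\simeq h^{-4}$, it suffices to take $A$ large.
\end{proof}

Now suppose that $\theta_x\ge Kh$. Let $b_n(x)=\lambda_n^2/x^2-\lambda_1^2$. By \eqref{K}, $b_1(x)\ge2a_2$, so $\lambda_1/x\ge\lambda_2$. Lemma \ref{lem:bessel}(c) then shows that $b_n(x)\ge a_{n+1}$ for all $n\ge1$. Trivially $b_n(y)\ge a_n$.

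For $0<a\le b$, let $Y(a,b)$ be a random variable which equals $0$ with probability $a/b$ and is otherwise exponential with rate $a$. Then
$$
\E e^{-qY(a,b)}=\frac{1+q/b}{1+q/a},\qquad \E Y(a,b)=\frac1a-\frac1b,\qquad \Var Y(a,b)\le\frac1{a^2}.
$$
With all summands independent, define
\begin{gather*}
S=S(x,y)=\sum_{n\ge1}Y\big(a_{n+1},b_n(x)\big)+\sum_{n\ge2}Y\big(a_n,b_n(y)\big),\\
H(t,x,y)=\E(t-S)_++\frac{\Prob(S\le t)}{b_1(y)}.
\end{gather*}
By Lemma \ref{lem:bessel}(c) and the series for $g$,
$$
\Sigma(x):=\sum_{n\ge2}\frac1{a_n}-\sum_{n\ge1}\frac1{b_n(x)}=\frac{1+g(\lambda_1x)}{2\lambda_1^2}.
$$
We also put
$$
D(t,x,y)=t-\Sigma(x)-\Sigma(y)=t-\E S+\frac1{b_1(y)}.
$$

\begin{lem}\label{lem:S}
Let $\theta_x\ge Kh$.
\begin{itemize}
\item[(a)] $\Sigma(x)=\tau_x+\mathcal O(h^5/\theta_x)$.
\item[(b)] $\E S$ decreases in $x$ and in $y$, and $\E S=\tau+\mathcal O(\sigma)$.
\item[(c)] If $t\ge\E S$, then $H\simeq D+h^4$.
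\item[(d)] For $p>0$ let $u_p(x)=\prod_{n\ge1}(1+px^2/\lambda_n^2)$. Then
$$
\frac{u_p(x)u_p(y)}{u_p(1)^2}=2\lambda_1^2\int_0^\infty e^{-pt}\,\Phi_t(x,y)H(t,x,y)\,dt.
$$
\end{itemize}
\end{lem}

\begin{proof}
By \eqref{K}, $\nu^2-\lambda_1^2x^2=\lambda_1^2\theta_x^2-(\lambda_1^2-\nu^2)\ge\lambda_1^2\theta_x^2/2$. Lemma \ref{lem:bessel}(b) and \eqref{scales} give $g(\lambda_1x)=\lambda_1\theta_x+\mathcal O(1/(h\theta_x))$. Since $|\lambda_1-N|\lesssim h^{-1}$, this proves (a).

The monotonicity in (b) is clear. The mean of the second series in $S$ is $\Sigma(y)+1/b_1(y)$. For $\theta_y\ge Kh$ it equals $\tau_y+\mathcal O(h^5/\theta_y)$, by (a) and $b_1(y)\ge\lambda_1^2\theta_y^2$. Being nonnegative and decreasing in $y$, it is $\mathcal O(h^4)$ for $\theta_y\le Kh$. As $h^5/(\theta_y+h)\le\sigma$, we obtain (b).

By \eqref{scales}, $\Var S\lesssim h^8$, which gives the upper bound in (c). For the lower bound, condition on $Y=Y(a_2,b_1(x))$. Jensen's inequality and $b_1(x)\ge2a_2$ give
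$$
\E(\E S-S)_+\ge\E(\E Y-Y)_+=\E(Y-\E Y)_+\ge\frac1{2ea_2}\gtrsim h^4.
$$
The Cauchy-Schwarz inequality now shows that $\Prob(S\le\E S)\gtrsim h^8/\Var S\gtrsim1$. Together with $\E(t-S)_+\ge t-\E S$, these bounds prove (c).

Finally, let $q=p+\lambda_1^2$. Then $1+pz^2/\lambda_n^2=(1-\lambda_1^2z^2/\lambda_n^2)(1+q/b_n(z))$ for $0<z<1$. By \eqref{prod} and $\mathcal J_\nu'(\lambda_1)=-\lambda_1^{-\nu}J_{\nu+1}(\lambda_1)$,
$$
\frac{u_p(z)}{u_p(1)}=\frac{\sqrt2\,\lambda_1\phi_1(z)}{q}\cdot\frac{\prod_{n\ge1}(1+q/b_n(z))}{\prod_{n\ge2}(1+q/a_n)}.
$$
So the left-hand side in (d) equals $2\lambda_1^2\phi_1(x)\phi_1(y)\,q^{-2}(1+q/b_1(y))\,\E e^{-qS}$. The right-hand side has the same value.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:long}]
Let $\delta=t-\tau\ge A_0\sigma$. We take $A_0\ge\max(8,2K)$ so large that $|\E S-\tau|\le A_0\sigma/2$ in Lemma \ref{lem:S}(b). If $\theta_x\le Kh$, then $\delta\ge h^4$ and Lemma \ref{lem:box} applies. So let $\theta_x\ge Kh$.

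Define $x_0$ by $\theta_{x_0}=Kh$, and put $m_0=\max(y,x/x_0)$. For $m_0\le m\le1$ let
$$
\mathcal G(m)=m^{-2\nu-2}G_{t/m^2}(x/m,y/m),\qquad F(m)=m^{-2\nu-2}\Phi_{t/m^2}(x/m,y/m).
$$
Write $H(m)$ and $D(m)$ for the values of $H$ and $D$ at $(t/m^2,x/m,y/m)$. The function $\mathcal G(m)$ is the heat kernel of $L^\nu$ on $(0,m)$, and $u_p$ is the solution of $(L^\nu+p)u=0$ regular at the origin. The usual formula for the Green function is therefore
$$
\int_0^\infty e^{-pt}\mathcal G(m)\,dt=u_p(x)u_p(y)\int_y^m\frac{dz}{z^{2\nu+1}u_p(z)^2}.
$$
We subtract these identities for $m=1$ and $m=m_0$, and use Lemma \ref{lem:S}(d) with the scaling $u_p(mz)=u_{pm^2}(z)$. Inverting the Laplace transform, we get
\begin{equation}\label{key}
G_t(x,y)=\mathcal G(m_0)+2\lambda_1^2\int_{m_0}^1F(m)H(m)\,\frac{dm}m.
\end{equation}
This holds for every $t$, as both sides are right-continuous in $t$. On the other hand, $z\phi_1'(z)/\phi_1(z)=g(\lambda_1z)-\nu$ leads to the identity
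\begin{equation}\label{Fder}
mF'(m)=2\lambda_1^2D(m)F(m).
\end{equation}

By Lemma \ref{lem:S}(b),
\begin{equation}\label{gap}
D(m)\ge t/m^2-\E S(x/m,y/m)\ge t-\E S(x,y)\ge\delta/2.
\end{equation}
So $F$ increases, and $H(m)\simeq D(m)+h^4$ by Lemma \ref{lem:S}(c). Furthermore, $\mathcal G(m_0)\simeq F(m_0)$. Indeed, both vanish if $m_0=y$. Otherwise $x/m_0=x_0$ and $t\ge\tau_x\ge h^4$, so Lemma \ref{lem:box} applies. Thus \eqref{key} and \eqref{Fder} give
$$
G_t(x,y)\simeq F(1)+\mathcal I,\qquad \mathcal I=h^{-2}\int_{m_0}^1F(m)\,\frac{dm}m,
$$
where $F(1)=\Phi_t(x,y)$. By \eqref{Fder} and \eqref{gap}, $F(m)\le m^{\lambda_1^2\delta}F(1)$. Hence $\mathcal I\lesssim F(1)h^4/\delta$.

It remains to reverse the last inequality when $\delta\le h^4$. In that case $1+\theta_y/h\ge A_0^2$, so $\theta_y\ge2Kh$. Put $\ell=h^6/\delta$. Then
$$
\ell\le h^2\sqrt{1+\theta_y/h}\,/A_0\le\theta_y^2/8.
$$
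Let $1-\ell\le m\le1$ and $z\in\{x,y\}$. We have $0\le\theta_z^2-\theta_{z/m}^2\le4\ell\le\theta_y^2/2$. Therefore $\theta_{z/m}\ge\theta_y/\sqrt2\ge Kh$, which shows that $m\ge m_0$. Also $\tau_z-\tau_{z/m}\lesssim h^3\ell/\theta_y$. Since $t\lesssim h^3$, Lemma \ref{lem:S}(a) gives
$$
D(m)\lesssim\delta+\frac{h^3\ell}{\theta_y}+\frac{h^5}{\theta_y}\lesssim\delta+\frac{\sigma^2}\delta+\sigma\lesssim\delta.
$$
As $\lambda_1^2\delta\ell\simeq1$, it follows from \eqref{Fder} that $F(m)\gtrsim F(1)$ on $[1-\ell,1]$. Consequently $\mathcal I\gtrsim h^{-2}\ell F(1)=F(1)h^4/\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for $\nu\ge\nu_0$]
We show that $Q\simeq\Theta$ for $t\le\tau+A_0\sigma$. If $\theta_y\le h$, this is contained in Proposition \ref{prop:short}. If $\theta_y\ge h$, then
$$
\Theta\gtrsim1\wedge\frac{\theta_x^2\theta_y^2h^4}{(\theta_xh^3)^2}=1,
$$
so we must prove that $Q\gtrsim1$. Let $y_1\ge y$ satisfy $\theta_{y_1}=h$, and let $\psi(y')$ be the value of $\tau+A_0\sigma$ at $(x,y')$. If $t\le\psi(y_1)$, then
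$$
Q(t,x,y)\ge Q(t,x,y_1)\simeq\Theta(t,x,y_1)\simeq1.
$$
Otherwise $\psi(y_1)<t\le\psi(y)$, so $t=\psi(y')$ for some $y'\in[y,y_1]$. Proposition \ref{prop:long} and Lemma \ref{lem:match} then give
$$
Q(t,x,y)\ge Q(t,x,y')\simeq\Theta(t,x,y')\simeq1.
$$
This proves \eqref{short}, in the larger range $t\le\tau+A_0\sigma$. Since always $\tau+\sigma\ge h^4/2$, Lemma \ref{lem:match} converts it into \eqref{long} for $\tau+\sigma\le t\le\tau+A_0\sigma$. Larger $t$ are covered by Proposition \ref{prop:long}.
\end{proof}

\section{Proof of Theorem \ref{thm:asym}}

We start with \eqref{as2}. By Theorem \ref{thm:main} we may assume that $\delta=t-\tau\ge A_0h^4$, and for $\nu\le\nu_0$ that $t\ge1$. For $\nu\le\nu_0$ the claim follows from \eqref{series}. For $\nu\ge\nu_0$, $x\le y$ and $\theta_x\le Kh$ it is contained in Lemma \ref{lem:box}.

In the remaining case let $\kappa=a_2/2$. For $b\ge a\ge a_2$ and $Y=Y(a,b)$,
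$$
\log\E e^{\kappa(Y-\E Y)}=\sum_{j\ge2}\frac{\kappa^j}j\big(a^{-j}-b^{-j}\big)\le\frac{\kappa^2}{a^2}.
$$
So $\E e^{\kappa(S-\E S)}\lesssim1$, by \eqref{scales}. Whenever $t-\E S\ge\delta/2$, Markov's inequality gives
$$
|H-D|=\Big|\E(S-t)_+-\frac{\Prob(S>t)}{b_1(y)}\Big|\lesssim\Big(h^4+\frac1{b_1(y)}\Big)e^{-\kappa\delta/2}\lesssim e^{-\kappa\delta/2}D.
$$
By \eqref{gap}, this applies to $H(m)$ and $D(m)$ for all $m\in(m_0,1]$. Now \eqref{key} and \eqref{Fder} yield
$$
|G_t(x,y)-F(1)|\lesssim|\mathcal G(m_0)-F(m_0)|+e^{-\kappa\delta/2}\big(F(1)-F(m_0)\big).
$$
The first term on the right is $\mathcal O(e^{-a_2\delta}F(m_0))$, by Lemma \ref{lem:box}. This proves \eqref{as2}.

We pass to \eqref{as1}. Write $a=1-x$, $\xi=1-y$, $Q_0=1-e^{-a\xi/s}$ and $\varepsilon=Nt+N^2t^{3/2}$. Proposition \ref{prop:short} gives $Q\simeq Q_0$ for $s\le h^4$. Hence we may assume that $t\le c_0h^4$ with a small absolute constant $c_0$, so that $\varepsilon$ is small. Below, $0<s\le t$. If $x,y\le3/4$, then $\alpha(s,x)\gtrsim1/s$, and both $Q$ and $Q_0$ are $1+\mathcal O(s)$. By symmetry, it remains to consider the following two cases, in this order:
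\begin{align*}
&\text{(i)}\quad x\le1/2,\quad 0\le\xi\le1/4; &&\text{here put}\quad \ell=16s,\quad \beta=CN;\\
&\text{(ii)}\quad x\ge1/2,\quad 0\le\xi\le1/2; &&\text{here put}\quad \ell=\sqrt s,\quad \beta=C(N^2t+N\sqrt t).
\end{align*}
By Lemma \ref{lem:bessel}(a), the absolute constant $C$ can be chosen so that
$$
\Big|B-\frac{\xi-a}s\Big|=\frac2y\Big|\gamma\Big(\frac{xy}{2s}\Big)-\frac{xy}{2s}+\frac12\Big|\le\beta.
$$
In both cases $Ns\lesssim\beta\ell\lesssim\varepsilon$, and so $\beta\le1/\ell$.

Let $\mathcal P=\partial_s-\partial_\xi^2+B\partial_\xi$, so that $\mathcal PQ=0$ by \eqref{pde}. The function $Q_0$ solves the same equation with $B$ replaced by $(\xi-a)/s$. Therefore $|\mathcal PQ_0|\le\beta\rho Q_0$, where
$$
\rho=\frac{\partial_\xi Q_0}{Q_0}=\frac{a/s}{e^{a\xi/s}-1}\le\frac1\xi.
$$
Put $w=C_1\beta\ell\,(8+e^{-\xi/\ell})$, with a large absolute constant $C_1$ chosen separately in each case. For small $c_0$ we have $w\le1$. Differentiating, we find
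$$
\pm\mathcal P\big(Q_0(1\pm w)\big)\ge\beta Q_0\,(C_1\Omega-2\rho),\qquad
\Omega=8\,\frac{d\ell}{ds}+e^{-\xi/\ell}\Big(2\rho+\frac{a-\xi}s-\frac2\ell\Big).
$$
We claim that $\rho\lesssim\Omega$. In case (i), $\Omega\ge e^{-\xi/\ell}(2\rho+1/(8s))$, and $\rho\le(2/s)e^{-\xi/(2s)}$ for $\xi\ge\ell$. In case (ii), $\Omega\ge1/\ell+2\rho e^{-\xi/\ell}$, and $\rho\le1/\ell$ for $\xi\ge\ell$. The claim follows. So for large $C_1$ the two functions
$$
U_\pm=\pm\big(Q_0(1\pm w)-Q\big)
$$
satisfy $\mathcal PU_\pm\ge0$.

They vanish at $\xi=0$. At the other end of the range of $\xi$ we have $Q=Q_0(1+\mathcal O(Ns))$. In case (i) this was noted above. In case (ii) it follows by symmetry from the result for $x=1/2$, obtained in case (i). Thus $U_\pm\ge0$ there, if $C_1$ is large.

Let $Z_u$, $0\le u<t$, be the bridge from $y$ to $x$. Its generator is $\partial_y^2+B(t-u,x,y)\partial_y$. Evaluated at time $t-u$ and position $Z_u$, and stopped when $1-Z_u$ reaches an end of the range of $\xi$, each of $U_\pm$ is a bounded supermartingale. If it is never stopped, it tends to $0$ as $u\to t$. This is because $Z_u\to x<1$, so that $w\to0$, $Q_0\to1$ and, by Lemma \ref{lem:barrier}, $Q\to1$. Hence $U_\pm\ge0$ at time $t$, that is, $|Q/Q_0-1|\le w$. Here $w\lesssim Nt$ in case (i) and $w\lesssim\varepsilon$ in case (ii). This proves \eqref{as1}. \qed

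\begin{rem}
For fixed $\nu$ the relative error in \eqref{as1} is $\mathcal O_\nu(t)$, and this order cannot be improved in general. For $\nu=1/2$ and $x=0$, the method of images shows that $Q/Q_0$ tends, as $y\to1$, to $1-2t$ plus a term exponentially small in $1/t$.
\end{rem}

\begin{rem}
The density of $T$ under $\Prob_x$ is $q_x(t)=-\partial_yG_t(x,y)|_{y=1}$, see \cite[Theorem 3.1]{Se1}. Since $\phi_1'(1)=-\sqrt2\lambda_1$, Theorem \ref{thm:main} gives, for $\nu\ge-1/2$,
$$
q_x(t)\simeq
\begin{cases}
\dfrac{1-x}{t}\cdot\dfrac{|\tau_x-t|+h^4}{\tau_x+h^4}\,W_t(x,1), & t\le\tau_x+h^4,\\[10pt]
\lambda_1\phi_1(x)\,e^{-t\lambda_1^2}, & t\ge\tau_x+h^4.
\end{cases}
$$
In particular, the estimates of \cite{Se1} for the exit time of Brownian motion from a ball have a version with constants independent of the dimension.
\end{rem}

\end{document}
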